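# Asymptotics to All Orders of the Modified Non-Linear Schrödinger Equation for Arbitrary Schwartz Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long-time asymptotic expansions to all orders are proved for the modified non-linear Schrödinger equation, $i u_t+\frac12u_{xx}+|u|^2u+is(|u|^2u)_x=0$, and for two gauge-equivalent equations, one of which is the derivative non-linear Schrödinger equation. The initial datum is an arbitrary Schwartz function: spectral singularities, multiple eigenvalues and infinitely many eigenvalues are all allowed. The expansions are uniform on every closed interval of velocities that avoids a compact null set, the velocities of the spectral singularities. In particular they hold on soliton trajectories, and they are uniform on the whole line when there are no spectral singularities. Away from the solitons there is a single harmonic, only the orders $t^{-k-1/2}(\ln t)^j$, $0\le j\le 2k$, occur, and all coefficients follow from a closed recursion.

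**AMS subject classifications.** 35Q15, 35Q55, 35C20, 37K15

**Key words.** asymptotics, Riemann–Hilbert problem, spectral singularities, solitons

## 1. Introduction

The modified non-linear Schrödinger equation (MNLSE),
$$i\partial_tu+\tfrac12\partial_x^2u+|u|^2u+is\,\partial_x(|u|^2u)=0,\qquad s>0,\tag{1.1}$$
describes very short pulses in optical fibres. It is convenient to study it through the equation
$$i\partial_tQ+\partial_x^2Q+iQ^2\partial_x\overline Q+\tfrac12|Q|^4Q=0.\tag{1.2}$$
If $Q$ solves (1.2), then
$$q:=Qe^{-i\Theta},\qquad \Theta(x,t):=\int_x^\infty|Q(x',t)|^2dx',\tag{1.3}$$
solves the derivative non-linear Schrödinger equation (DNLSE), $i\partial_tq+\partial_x^2q-i\partial_x(|q|^2q)=0$, and
$$u(x,t):=\frac1{\sqrt{2s}}\exp\Big\{\frac is\Big(x-\frac t{2s}\Big)\Big\}\,q\Big(\frac ts-x,\frac t2\Big)\tag{1.4}$$
solves (1.1). Both transformations are invertible on the Schwartz class. Schwartz data for the DNLSE give global Schwartz solutions, and every $H^k$ norm of such a solution is bounded uniformly in $t$ ([2, Theorem 1.1]; see also [3, 13, 17]). Hence all derivatives of $Q$ are bounded on $\mathbb R^2$.

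The leading-order asymptotics were found by Kitaev and Vartanian [20, 21] with the Deift–Zhou method [8]. Vartanian then computed further terms. For $Q$ and $t\to+\infty$ his result has the following form.

**Theorem 1.1** ([27]). *Assume that there are no spectral singularities and only finitely many eigenvalues, all simple. If $x/t$ is bounded and bounded away from $0$, and $(x,t)$ is off the soliton trajectories, then*
$$Q=\frac{e^{i\tau}u_{1,1,0}}{t^{1/2}}+\frac{u_{-1,2,0}}{t}+\frac{e^{i\tau}\sum_{j=0}^2u_{1,3,j}(\ln t)^j+u_{-1,3,0}}{t^{3/2}}+O\Big(\frac{\ln t}{t^2}\Big),$$
*where $\tau$ is a real phase and the coefficients depend on $x/t$.*

The coefficient $u_{-1,3,0}$ contains an undetermined constant. The all-order series considered in [27] allows every harmonic of $\tau$ and every half-integer power of $t$, and its recurrence relations do not close.

Later work on the DNLSE lowered the regularity and included the solitons. Liu, Perry and Sulem [23] treated soliton-free data in the weighted space $H^{2,2}$. Jenkins, Liu, Perry and Sulem [16] proved soliton resolution, with the $t^{-1/2}$ correction and an error $O(t^{-3/4})$, for $H^{2,2}$ data with finitely many simple eigenvalues and no spectral singularities. In [17] they proved global existence without spectral assumptions, and left the long-time behaviour in the presence of spectral singularities as a problem.

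For the cubic equation, the all-order series goes back to Segur and Ablowitz [26]. It was justified in the defocusing case by Deift and Zhou [9] (see also [24]), and for small data and polynomial non-linearities by Jendrej and Salvi [15]. The focusing cubic equation was treated up to the first dispersive term in [7] for simple eigenvalues and in [28] for multiple ones. Kamvissis [18] studied a single spectral singularity.

The present paper goes beyond [27] and [16] in three respects.

1. No spectral assumption is made on the Schwartz datum.
2. The expansions are proved to every order. They are uniform across soliton trajectories, across the ray $x=0$ and as $|x/t|\to\infty$.
3. Every coefficient is determined. Off the solitons, the non-oscillatory terms and the higher harmonics allowed in [27] vanish at all orders.

The proof combines two constructions. First, the Jost solutions, rather than the reflection coefficient, are extended off the real axis. This replaces all zeros of the inverse transmission coefficient $a(z)$ whose real parts lie away from the stationary point by smooth $\bar\partial$-data. Second, the parabolic cylinder model is used with parameters that depend on the spectral variable. It then has exactly the required jump, and the higher order terms come from a residue calculation.

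The paper is organised as follows. Sec. 2 states the Riemann–Hilbert problem and the results, Theorems 2.1–2.3. Sec. 3 proves the expansion of $Q$. Sec. 4 derives the recursion for the solitonless sectors. Sec. 5 evaluates the phase integral $\Theta$, and Sec. 6 treats $t\to-\infty$.

**Remark 1.1.** Several ingredients are due to others. The parabolic cylinder model comes from Its [14] and Deift and Zhou [8]. The $\bar\partial$ steepest descent method comes from [25, 10], and the reflectionless outer model from [7, 16]. The $\bar\partial$ view of scattering data is that of Beals and Coifman [5]. Zhou [30] and Bilman and Miller [6] avoided spectral singularities by using solutions of the Lax pair that are entire in the spectral variable. Corrections of all orders are computed by residues in, for example, [22].

## 2. The Riemann–Hilbert (RH) Problem and Summary of Results

**Notational Conventions**

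1. $\sigma_3=\mathrm{diag}(1,-1)$. The matrices $\sigma_+$ and $\sigma_-$ have the single non-zero entry $1$ in position $(12)$ and $(21)$, respectively. $\mathbb C^\pm$ are the open upper and lower half-planes.
2. $f^*(z):=\overline{f(\bar z)}$, entry by entry, and $(c)_k:=c(c+1)\cdots(c+k-1)$.
3. Until Sec. 6, $t$ is large and positive, and
$$\xi:=-\frac x{4t},\qquad L:=\ln t,\qquad\theta(z):=xz+2tz^2=2t(z-\xi)^2-2t\xi^2 .$$
4. Constants in $O(\cdot)$ may depend on the initial datum, on the interval $J$ fixed below, and on the order of the expansion or derivative. They do not depend on $x$ or $t$. The symbol $O(t^{-\infty})$ means $O(t^{-k})$ for every $k$.

Let $Q$ be a Schwartz solution of (1.2). Put $\widetilde Q:=-\frac i2\overline Q_x-\frac14|Q|^2\overline Q$ and $\mathcal Q:=Q\sigma_++\widetilde Q\sigma_-$. A direct calculation gives
$$iQ_t+Q_{xx}=2Q^2\widetilde Q,\qquad -i\widetilde Q_t+\widetilde Q_{xx}=2\widetilde Q^2Q .$$
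These are the compatibility conditions of the AKNS pair
$$\Phi_x=(-iz\sigma_3+\mathcal Q)\Phi,\qquad \Phi_t=\big(-2iz^2\sigma_3+2z\mathcal Q+i\sigma_3(\mathcal Q_x-\mathcal Q^2)\big)\Phi .\tag{2.1}$$
The variable $z$ is the square of the spectral parameter $\lambda$ of [19, 27].

**Proposition 2.1.** *For $z\in\mathbb R$, system (2.1) has unimodular solutions $\Phi^\pm=(\varphi_1^\pm,\varphi_2^\pm)$ with $\Phi^\pm e^{i\theta\sigma_3}\to I$ as $x\to\pm\infty$. They have the following properties.*

*(i) The columns $\varphi_1^-,\varphi_2^+$ extend holomorphically to $\mathbb C^+$, and $\varphi_1^+,\varphi_2^-$ to $\mathbb C^-$. The extensions are smooth up to $\mathbb R$.*

*(ii) With $a$ and $b$ independent of $(x,t)$,*
$$\Phi^-=\Phi^+\begin{pmatrix}a&b\\ zb^*&a^*\end{pmatrix},\qquad |a|^2=1+z|b|^2 .$$
*The function $b$ is Schwartz. The function $a=\det(\varphi_1^-,\varphi_2^+)$ is holomorphic in $\mathbb C^+$, has bounded derivatives of all orders in $\overline{\mathbb C^+}$, and tends to $1$ at infinity.*

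*(iii) Set $M:=(\varphi_1^-/a,\varphi_2^+)e^{i\theta\sigma_3}$ in $\mathbb C^+$ and $M:=(\varphi_1^+,\varphi_2^-/a^*)e^{i\theta\sigma_3}$ in $\mathbb C^-$. Then $M\to I$ as $z\to\infty$, and $Q=2i\lim_{z\to i\infty}zM_{12}$. At real points where $a\ne0$,*
$$M_+=M_-e^{-i\theta\sigma_3}\begin{pmatrix}1-z|\rho|^2&\rho\\-z\bar\rho&1\end{pmatrix}e^{i\theta\sigma_3},\qquad\rho:=-b/a^* .$$

*(iv) $M_{11}(i0)=e^{i\Theta/2}$.*

*Proof.* Apart from the form of the scattering matrix, (i)–(iii) are the standard consequences of the Volterra equations for an AKNS system with Schwartz potential [1, 4]. The matrix $\Psi:=(I+\frac i2\overline Q\sigma_-)\Phi$ satisfies
$$\Psi_x=\begin{pmatrix}-iz-\frac i2|Q|^2&Q\\ z\overline Q&iz+\frac i2|Q|^2\end{pmatrix}\Psi .\tag{2.2}$$
The map $(\psi_1,\psi_2)^T\mapsto(\psi_2^*,z\psi_1^*)^T$ preserves solutions of (2.2). It sends each second Jost column to the corresponding first one, and each first column to $z$ times the second. This gives the form of the scattering matrix. At $z=0$, (2.2) is triangular and $\varphi_1^-/a=\varphi_1^+$, which gives (iv). ∎

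The zeros $z_j\in\mathbb C^+$ of $a$, with multiplicities $m_j$, are the *eigenvalues*. The real zeros are the *spectral singularities*, and their set is denoted by $Z$. By (ii), $Z$ is a compact subset of $(-\infty,0)$. The eigenvalues form a bounded set that can accumulate only at $Z$. Define
$$\nu(y):=\frac1\pi\ln|a(y)|=-\frac1{2\pi}\ln\big(1-y|\rho(y)|^2\big),\qquad y\in\mathbb R\setminus Z .$$

**Proposition 2.2.** *The set $Z$ has measure zero, $\sum m_j\operatorname{Im}z_j<\infty$, and $\nu\in L^1(\mathbb R)$. There is a finite singular measure $\mu\ge0$ on $Z$ such that, with $d\varsigma:=\nu\,dy-\pi^{-1}d\mu$,*
$$a(z)=\prod_j\Big(\frac{z-z_j}{z-\bar z_j}\Big)^{m_j}\exp\Big\{-i\int_{\mathbb R}\frac{d\varsigma(y)}{y-z}\Big\},\qquad z\in\mathbb C^+ .\tag{2.3}$$

*Proof.* This is the canonical factorisation of a bounded holomorphic function [12, Ch. II]. The measure $\mu$ is carried by $Z$, because $a$ is continuous and non-zero at all other real points. The limit $a(i\infty)=1$ removes the constant and exponential factors. ∎

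Fix a closed interval $J\subset\mathbb R\setminus Z$, bounded or not, and let $\xi\in J$. Let $\Lambda$ be the set of eigenvalues with $\operatorname{Re}z_j\in J$; it is finite. Choose $\eta\in(0,1)$ so small that:

- the closed $4\eta$-neighbourhood $J^*$ of $J$ misses $Z$;
- no eigenvalue has its real part in $J^*\setminus J$;
- $\operatorname{Im}z_j>4\eta$ for $z_j\in\Lambda$.

Set
$$\Pi(z):=\prod_{\operatorname{Re}z_j<\inf J}\Big(\frac{z-\bar z_j}{z-z_j}\Big)^{m_j},\qquad\delta(z):=\Pi(z)\exp\Big\{i\int_{-\infty}^\xi\frac{d\varsigma(y)}{y-z}\Big\}.$$
With $\ell:=\xi-2\eta$, the regular part of $\delta$ near $\xi$ is
$$\delta_0(z):=\Pi(z)\exp\Big\{i\int_{-\infty}^{\ell}\frac{d\varsigma(y)}{y-z}+i\int_\ell^\xi\frac{\nu(y)-\nu(z)}{y-z}\,dy-i\nu(z)\ln(z-\ell)\Big\}.\tag{2.4}$$
For real $z$ with $|z-\xi|\le\eta$, this function is unimodular and smooth in $(z,\xi)$. Since $\nu(0)=0$, one has $\delta(i0)=e^{i\Theta_0/2}$, where
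$$\Theta_0(\xi):=2\int_{-\infty}^\xi\frac{d\varsigma(y)}y+4\sum_{\operatorname{Re}z_j<\inf J}m_j(\pi-\arg z_j).$$

For each $z_j\in\Lambda$ there is a polynomial $b_j$ (the norming data), independent of $(x,t)$, such that
$$\varphi_1^--b_j\varphi_2^+=O((z-z_j)^{m_j}).$$
To see this at $x=t=0$, choose a holomorphic vector $v$ with $\det(v,\varphi_2^+)=1$. Then $\varphi_1^--av$ is a holomorphic multiple of $\varphi_2^+$. The relation is carried to all $(x,t)$ by the fundamental solution of (2.1), which is entire in $z$. Put
$$c_j(z):=b_j(z)\,e^{2i\theta(z)}\big/\big(a(z)\delta(z)^2\big).$$

**Lemma 2.1.** *There is a unique rational matrix $N(z)$, with $N(\infty)=I$ and poles only in $\Lambda\cup\overline\Lambda$, such that*
$$N\,(I-c_j\sigma_-)\ \text{ is holomorphic at }z_j,\qquad N\,(I-z^{-1}c_j^*\sigma_+)\ \text{ is holomorphic at }\bar z_j,\tag{2.5}$$
*for all $z_j\in\Lambda$. Moreover $\det N=1$, and the coefficients of the partial fraction expansion of $N$ are bounded uniformly in $(x,t)$.*

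*Proof.* If a row $n=(n_1,n_2)$ satisfies (2.5), then so does $n^\sharp:=(zn_2^*,n_1^*)$. The determinant of these two rows, $n_1n_1^*-zn_2n_2^*$, therefore has no poles.

If $n(\infty)=0$, the determinant vanishes identically. For $z<0$ it equals $|n_1|^2+|z||n_2|^2$, so $n=0$. Conditions (2.5) form a square linear system for the principal parts of a row, and this system is therefore uniquely solvable.

For the row with $n(\infty)=(1,0)$ the determinant is identically $1$. Hence $|n_1|,|n_2|\le1$ on $[-2,-1]$. The functions $n_1,n_2$ lie in a fixed finite-dimensional space of rational functions, so their coefficients are uniformly bounded. The second row of $N$ is $n^\sharp-(\lim_{z\to\infty}zn_2^*)\,n$. ∎

The function $Q_{\rm sol}:=2i\lim_{z\to\infty}zN_{12}$ is the multi-soliton with eigenvalues $\Lambda$ and with norming data modulated by $\delta^{-2}$. If $\Lambda=\emptyset$, then $N=I$.

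The remaining coefficients are built from the following functions of a real variable $y$, $|y-\xi|\le\eta$:
$$\alpha:=\frac{e^{i\pi/4+\pi\nu/2}}{\sqrt{2\pi}}\,\Gamma(1+i\nu)\,\rho,\qquad\beta:=y\bar\alpha,\qquad\omega:=e^{2it\xi^2}(8t)^{-i\nu/2}\delta_0,$$
$$P_{2k}:=\frac1{k!}\begin{pmatrix}(\frac i2)^k(-i\nu)_{2k}&0\\0&(-\frac i2)^k(i\nu)_{2k}\end{pmatrix},$$
$$P_{2k+1}:=\frac1{k!}\begin{pmatrix}0&\alpha(-\frac i2)^k(1+i\nu)_{2k}\\ \beta(\frac i2)^k(1-i\nu)_{2k}&0\end{pmatrix},$$
and $K_k:=N\omega^{\sigma_3}P_k\,\omega^{-\sigma_3}N^{-1}$. Starting from $H_0:=I$, define for $k\ge1$
$$X_k:=\sum_{j=1}^k\frac{H_{k-j}K_j}{(y-\xi)^j},\qquad R_k:=\text{the polar part of }X_k\text{ at }y=\xi,\qquad H_k:=R_k-X_k .\tag{2.6}$$
Thus $H_k$ is smooth, and $R_k$ is a polynomial in $(y-\xi)^{-1}$ without constant term. For example, with all functions evaluated at $y=\xi$,
$$(\operatorname{res}R_1)_{12}=\alpha\omega^2N_{11}^2-\beta\omega^{-2}N_{12}^2,\qquad\operatorname{res}R_2=K_2'-K_1'K_1 .\tag{2.7}$$

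The results of the paper are the following three theorems.

**Theorem 2.1.** *Let $Q$ solve (1.2) with an arbitrary Schwartz initial datum, and let $J\subset\mathbb R\setminus Z$ be a closed interval. For every $n\ge0$, as $t\to+\infty$, uniformly for $\xi\in J$,*
$$Q(x,t)=Q_{\rm sol}(x,t)+2i\sum_{k=1}^n\frac{(\operatorname{res}R_k)_{12}}{(8t)^{k/2}}+O\Big(\frac{L^n}{t^{(n+1)/2}}\Big),\tag{2.8}$$
$$e^{i\Theta(x,t)/2}=e^{i\Theta_0(\xi)/2}\Big\{N_{11}(0)+\sum_{k=1}^n\frac{(R_k(0)N(0))_{11}}{(8t)^{k/2}}\Big\}+O\Big(\frac{L^{n+1}}{t^{(n+1)/2}}\Big).\tag{2.9}$$
*The $k$-th numerators are $O(L^{k-1})$ in (2.8) and $O(L^k)$ in (2.9). At $\xi=0$, $R_k(0)$ is to be replaced by $H_k(0)$. If $Z=\emptyset$, one may take $J=\mathbb R$, and the expansions are then uniform in $x\in\mathbb R$.*

Multiplying (2.8) by the square of the complex conjugate of (2.9) gives the expansion of $q$ to all orders. Formula (1.4) then gives that of $u$.

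In the next two theorems $\Lambda=\emptyset$. Every $\xi$ outside the compact null set $Z\cup\{\operatorname{Re}z_j\}$ is interior to such an interval $J$. Primes denote $d/d\xi$, and
$$\tau:=4t\xi^2-\nu(\xi)L,\qquad\mathcal D:=\partial_\xi-i\nu'L .$$
On polynomials in $L$, $(k-\partial_L)^{-1}=\sum_{j\ge0}k^{-j-1}\partial_L^j$.

**Theorem 2.2.** *Let $\Lambda=\emptyset$. For every $n\ge1$, uniformly for $\xi\in J$,*
$$Q(x,t)=\frac{e^{i\tau}}{\sqrt t}\sum_{k=0}^{n-1}\frac{A_k(\xi,L)}{t^k}+O\Big(\frac{L^{2n}}{t^{n+1/2}}\Big).\tag{2.10}$$
*Each $A_k$ is a polynomial in $L$ of degree at most $2k$, with coefficients smooth in $\xi$. For bounded $J$ the expansion may be differentiated term by term. The leading coefficient is*
$$A_0=A:=\frac{e^{3\pi i/4+\pi\nu/2}}{2\sqrt\pi}\,8^{-i\nu}\,\Gamma(1+i\nu)\,\rho(\xi)\,\delta_0(\xi)^2,\qquad2\xi|A|^2=\nu ,$$
*and, for $k\ge1$,*
$$A_k=-i(k-\partial_L)^{-1}F_k+4i\xi A\,(k-\partial_L)^{-2}\operatorname{Im}(\bar AF_k),\tag{2.11}$$
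*where*
$$\begin{aligned}F_k:={}&\frac1{16}\mathcal D^2A_{k-1}-2\xi\sum_{\substack{j_1+j_2+j_3=k\\ j_1,j_2,j_3<k}}A_{j_1}A_{j_2}\bar A_{j_3}-\frac i4\sum_{j_1+j_2+j_3=k-1}A_{j_1}A_{j_2}\overline{\mathcal DA_{j_3}}\\&+\frac12\sum_{j_1+\dots+j_5=k-1}A_{j_1}A_{j_2}A_{j_3}\bar A_{j_4}\bar A_{j_5}.\end{aligned}$$

**Theorem 2.3.** *Let $\Lambda=\emptyset$. For $k\ge1$ set*
$$\Theta_k:=\tfrac12(k-\partial_L)^{-1}\Big\{\operatorname{Im}\sum_{j_1+j_2=k-1}\bar A_{j_1}\mathcal DA_{j_2}-\sum_{j_1+\dots+j_4=k-1}A_{j_1}A_{j_2}\bar A_{j_3}\bar A_{j_4}\Big\},\tag{2.12}$$
*and define $B_k(\xi,L)$ by the identity of formal series*
$$\sum_{k\ge0}B_kt^{-k}=\Big(\sum_{k\ge0}A_kt^{-k}\Big)\exp\Big\{-i\sum_{k\ge0}\Theta_kt^{-k}\Big\}.$$
*Then $q$ has the expansion (2.10) with $B_k$ in place of $A_k$. Uniformly for $\hat\xi:=\frac12(\frac xt-\frac1s)\in J$, the solution of the MNLSE satisfies*
$$u(x,t)=\frac{e^{i\{x^2/2t-\nu(\hat\xi)\ln(t/2)\}}}{\sqrt{st}}\sum_{k=0}^{n-1}\Big(\frac2t\Big)^kB_k\Big(\hat\xi,\ln\frac t2\Big)+O\Big(\frac{L^{2n}}{t^{n+1/2}}\Big).$$

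**Remark 2.1.** The reflection coefficient of [27] is $r(\lambda)=\lambda\rho(\lambda^2)$. The coefficients $u_{-1,2,0}$ and $u_{-1,3,0}$ of Theorem 1.1 are proportional to the difference between the values of $dr/d\lambda$ at $0$ taken along the real and imaginary axes. Since $\rho$ is smooth at $0$, both values equal $\rho(0)$. The two terms therefore vanish, and the undetermined constant of [27] plays no role. Theorem 2.2 shows that no such term appears at any order.

**Remark 2.2.** Nothing is claimed on the rays $\xi\in Z$, and the estimates are not uniform as $J$ approaches $Z$. The data are assumed to be Schwartz, whereas [16, 23] need only $H^{2,2}$.

## 3. Higher Order Theory for Arbitrary Spectral Data

Set
$$h:=t^{-1/4},\qquad\varepsilon:=(8t)^{-1/2},\qquad\zeta:=(z-\xi)/\varepsilon ,$$
so that $\theta=\zeta^2/4-2t\xi^2$. In this section $M$ is compared with an explicit matrix, and the quotient is shown to solve a $\bar\partial$-problem with small data.

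### 3.1 Almost analytic functions

A smooth function is *flat* if it vanishes to infinite order on $\mathbb R$. It is *almost analytic* if its $\bar\partial$-derivative is flat. Two standard facts are used [11, Ch. 8].

- A Schwartz function on $\mathbb R$ has an almost analytic extension that is a Schwartz function on $\mathbb R^2$, supported in $|\operatorname{Im}z|\le\eta$.
- An almost analytic function that vanishes on a real interval is flat along that interval.

**Lemma 3.1.** *Let $f$ be almost analytic on a rectangle symmetric about $\mathbb R$. Suppose its derivatives of order $j$ are $O(\varrho^{l+j})$ for all $j$, where $\varrho\ge1$. For a real point $y$ of the rectangle, $(f(z)-f(y))/(z-y)$ is almost analytic, and its derivatives of order $j$ are $O(\varrho^{l+1+j})$.*

*Proof.* The quotient equals
$$\int_0^1(\partial f)(y+v(z-y))\,dv+\frac{\bar z-y}{z-y}\int_0^1(\bar\partial f)(y+v(z-y))\,dv .$$
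By Taylor's formula, the derivatives of order $j$ of the second integral are $O(\varrho^{l+1+j+k}|\operatorname{Im}z|^k)$ for every $k$. The derivatives of order $k$ of $(\bar z-y)/(z-y)$ are $O(|\operatorname{Im}z|^{-k})$. This gives smoothness and the bounds. The $\bar\partial$-derivative of the quotient is $\bar\partial f/(z-y)$, which is flat. ∎

Let $p$ be an almost analytic extension of $\rho|_{J^*}$ with bounded derivatives, and put $\tilde p:=zp^*$. Cutting $\rho$ off near $Z$, one may take both to be Schwartz. Near $J^*$, extend $\nu$, $\alpha$, $\beta$ by
$$\nu=-\frac{\ln(1-p\tilde p)}{2\pi},\quad\alpha=\frac{e^{i\pi/4+\pi\nu/2}}{\sqrt{2\pi}}\Gamma(1+i\nu)\,p,\quad\beta=\frac{e^{-i\pi/4+\pi\nu/2}}{\sqrt{2\pi}}\Gamma(1-i\nu)\,\tilde p .\tag{3.1}$$
The reflection formula for $\Gamma$ gives $\alpha\beta=\nu$. The formulae of Sec. 2 now define $\delta_0,\omega,P_k,K_k$ on the rectangle
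$$\mathcal B:=\{|\operatorname{Re}z-\xi|\le\eta,\ |\operatorname{Im}z|\le3h\},$$
and (2.4) gives
$$\delta(z)=(z-\xi)^{i\nu(z)}\delta_0(z),\qquad z\in\mathcal B\setminus(-\infty,\xi].\tag{3.2}$$
Let $\mathcal A^l$ be the class of almost analytic functions on $\mathcal B$ whose derivatives of order $j$ are $O(L^{l+j})$ for all $j$.

**Proposition 3.1.** *The recursion (2.6) extends to $\mathcal B$, with $H_k\in\mathcal A^k$ and*
$$R_k=\sum_{j=1}^kR_{k,j}(z-\xi)^{-j},\qquad R_{k,j}=O(L^{k-j}).$$

*Proof.* By Lemma 3.1 with $\varrho=1$, the functions $\delta_0^{\pm1}$ are almost analytic with bounded derivatives. Since $\operatorname{Im}\nu=O(h)$ on $\mathcal B$ and $hL\to0$, it follows that $\omega^{\pm1}\in\mathcal A^0$. Together with Lemma 2.1, this gives $K_j\in\mathcal A^0$.

By induction, $H_{k-j}K_j\in\mathcal A^{k-j}$. Applying Lemma 3.1 $j$ times with $\varrho=L$ gives
$$H_{k-j}K_j=\sum_{l<j}f_l\,(z-\xi)^l+(z-\xi)^jg,\qquad f_l=O(L^{k-j+l}),\quad g\in\mathcal A^k .$$
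Divide by $(z-\xi)^j$ and sum over $j$. ∎

### 3.2 Removal of the spectral singularities

Put $\tilde\delta:=a\delta$ in $\mathbb C^+$ and $\tilde\delta:=\delta/a^*$ in $\mathbb C^-$. By (2.3), in both half-planes,
$$\tilde\delta(z)=\prod_{\operatorname{Re}z_j\ge\inf J}\Big(\frac{z-z_j}{z-\bar z_j}\Big)^{m_j}\exp\Big\{-i\int_\xi^\infty\frac{d\varsigma(y)}{y-z}\Big\}.$$

**Lemma 3.2.** *The functions $\delta^{\pm1}$ are holomorphic for $\operatorname{Re}z>\xi$, and are $O(1)$ for $\operatorname{Re}z\ge\xi-\eta$. The functions $\tilde\delta^{\pm1}$ are holomorphic for $\operatorname{Re}z<\xi$, $z\notin\Lambda\cup\overline\Lambda$, and are $O(1)$ there at distance at least $\eta$ from $\Lambda\cup\overline\Lambda$.*

*Proof.* For $\operatorname{Re}z\ge\xi-\eta$ one has $|\ln|\Pi(z)||\le2\eta^{-1}\sum m_j\operatorname{Im}z_j$. The logarithm of the modulus of the exponential factor in $\delta$ is
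$$-\int_{-\infty}^\xi\frac{\operatorname{Im}z}{|y-z|^2}\,d\varsigma(y).$$
The interval $[\ell,\xi]$ contributes at most $\pi\sup_{J^*}|\nu|$ in absolute value, and the rest at most $|\varsigma|(\mathbb R)/\eta$. The argument for $\tilde\delta$ is the same. ∎

Let $\mathcal K$ be the set of zeros of $a$ in $\overline{\mathbb C^+}$ that are not in $\Lambda$. It is compact and disjoint from the strip $\operatorname{Re}z\in J^*$. Consider the combinations
$$v_1:=\frac{\varphi_1^-}a-r_1\varphi_2^+,\qquad v_2:=\frac{\varphi_2^+}a+r_2\varphi_1^-\qquad\text{in }\overline{\mathbb C^+},$$
$$v_3:=\frac{\varphi_2^-}{a^*}-r_3\varphi_1^+,\qquad v_4:=\frac{\varphi_1^+}{a^*}+r_4\varphi_2^-\qquad\text{in }\overline{\mathbb C^-}.$$
By Proposition 2.1(ii), on $\mathbb R\setminus Z$ the choice
$$(r_1,r_2,r_3,r_4)=\Big(\frac{zb^*}a,\frac ba,\frac b{a^*},\frac{zb^*}{a^*}\Big)\quad\text{gives}\quad(v_1,v_2,v_3,v_4)=(\varphi_1^+,\varphi_2^-,\varphi_2^+,\varphi_1^-).\tag{3.3}$$

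**Lemma 3.3.** *The functions $r_j$ in (3.3) have extensions to their closed half-planes, independent of $(x,t)$ and smooth off $\mathcal K\cup\overline{\mathcal K}$, such that:*

*(a) for every $(x,t)$, $v_j$ extends smoothly across $\mathcal K\cup\overline{\mathcal K}$;*

*(b) $\bar\partial r_j$ extends smoothly across $\mathcal K\cup\overline{\mathcal K}$, and is $O(|\operatorname{Im}z|^k(1+|z|)^{-2})$ for every $k$;*

*(c) $r_j$ is bounded at infinity and vanishes for large $|\operatorname{Im}z|$. In the strip $\operatorname{Re}z\in J^*$ it has bounded derivatives of all orders and vanishes for $|\operatorname{Im}z|\ge\eta$.*

*Proof.* The four cases are alike, so consider $r_1$. Choose $\chi\in C_c^\infty(\mathbb C)$, equal to $1$ near $\mathcal K$ and supported outside the strip $\operatorname{Re}z\in J^*$. Work first at $x=t=0$, in a neighbourhood of $\operatorname{supp}\chi$ in $\overline{\mathbb C^+}$.

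Let $v^0$ be an almost analytic extension of $\varphi_1^+$. The vector $\varphi_2^+$ never vanishes, so there is a smooth vector $f$ with $\det(f,\varphi_2^+)=1$. The function $1-\det(v^0,\varphi_2^+)$ is almost analytic and vanishes on $\mathbb R$, so it is flat. Hence
$$v:=v^0+\big(1-\det(v^0,\varphi_2^+)\big)f$$
is an almost analytic extension of $\varphi_1^+$ with $\det(v,\varphi_2^+)=1$.

Where $a\ne0$, one also has $\det(\varphi_1^-/a,\varphi_2^+)=1$. Therefore
$$v=\varphi_1^-/a-r^{\rm I}\varphi_2^+$$
for a scalar $r^{\rm I}$, which equals $zb^*/a$ on $\mathbb R\setminus Z$. Since $\bar\partial v=-(\bar\partial r^{\rm I})\varphi_2^+$, one gets $\bar\partial r^{\rm I}=\det(\bar\partial v,f)$. This function is smooth across $\mathcal K$ and flat.

Next take a Schwartz function on $\mathbb R$ that equals $zb^*/a$ near $\mathbb R\cap\operatorname{supp}(1-\chi)$. Let $r^{\rm II}$ be a Schwartz almost analytic extension of it, supported in $|\operatorname{Im}z|\le\eta$. Set
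$$r_1:=\chi r^{\rm I}+(1-\chi)r^{\rm II}.$$
Near $\operatorname{supp}\nabla\chi$ the difference $r^{\rm I}-r^{\rm II}$ is almost analytic and vanishes on $\mathbb R$, so it is flat. This proves (b) and (c).

Finally, near $\mathcal K$, $v_1(x,t,z)$ is obtained by applying to $v(z)$ the entire fundamental solution of (2.1) normalised at $x=t=0$. This proves (a). ∎

Fix a smooth function $\kappa_0$ with values in $[0,1]$, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $\kappa(z):=\kappa_0(|\operatorname{Re}z-\xi|/h)$. Define $\Upsilon$ in the four quadrants centred at $\xi$ by the following table.

| | $\operatorname{Re}z<\xi$ | $\operatorname{Re}z>\xi$ |
|---|---|---|
| $\operatorname{Im}z>0$ | $a^2r_2\,\sigma_+$ | $-r_1\sigma_-$ |
| $\operatorname{Im}z<0$ | $(a^*)^2r_4\,\sigma_-$ | $-r_3\sigma_+$ |

Set
$$T:=I+\kappa\,e^{-i\theta\sigma_3}\Upsilon e^{i\theta\sigma_3},\qquad\widehat M:=MT\delta^{-\sigma_3}.$$

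**Proposition 3.2.** *In the region $|z-\xi|\ge2h$, the matrix $\widehat MN^{-1}$ is locally Lipschitz. For each fixed $(x,t)$ it is bounded, and it tends to $I$ as $z\to i\infty$. The matrix $(\widehat MN^{-1})^{-1}\bar\partial(\widehat MN^{-1})$ is supported in a fixed horizontal strip and is $O(t^{-\infty})$ in $L^1\cap L^\infty$.*

*Proof.* Where $\kappa=1$, the matrix $\widehat Me^{-i\theta\sigma_3}$ is given by the following table.

| | $\operatorname{Re}z<\xi$ | $\operatorname{Re}z>\xi$ |
|---|---|---|
| $\operatorname{Im}z>0$ | $(\varphi_1^-,v_2)\,\tilde\delta^{-\sigma_3}$ | $(v_1,\varphi_2^+)\,\delta^{-\sigma_3}$ |
| $\operatorname{Im}z<0$ | $(v_4,\varphi_2^-)\,\tilde\delta^{-\sigma_3}$ | $(\varphi_1^+,v_3)\,\delta^{-\sigma_3}$ |

All real points of the region, and all points of $\mathcal K\cup\overline{\mathcal K}$, have $\kappa=1$. By (3.3) and Lemmas 3.2 and 3.3, $\widehat M$ has no jump on $\mathbb R$ and no singularity on $\mathcal K\cup\overline{\mathcal K}$.

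Near $\Lambda\cup\overline\Lambda$ one has $T=I$. There $\widehat M$ satisfies (2.5), by the definition of $b_j$, the symmetry of (2.2), and $\delta^*=1/\delta$. Hence $\widehat MN^{-1}$ is holomorphic at these points. The behaviour at infinity follows from Proposition 2.1(iii) and Lemmas 3.2 and 3.3(c).

The matrix $\widehat M^{-1}\bar\partial\widehat M$ is given by the following table.

| | $\operatorname{Re}z<\xi$ | $\operatorname{Re}z>\xi$ |
|---|---|---|
| $\operatorname{Im}z>0$ | $\bar\partial(\kappa r_2)\,\tilde\delta^2e^{-2i\theta}\sigma_+$ | $-\bar\partial(\kappa r_1)\,\delta^{-2}e^{2i\theta}\sigma_-$ |
| $\operatorname{Im}z<0$ | $\bar\partial(\kappa r_4)\,\tilde\delta^{-2}e^{2i\theta}\sigma_-$ | $-\bar\partial(\kappa r_3)\,\delta^2e^{-2i\theta}\sigma_+$ |

Its support is at distance at least $3\eta$ from $\Lambda\cup\overline\Lambda$. On this support, $N^{\pm1}$ and the powers of $\delta$ or $\tilde\delta$ are $O(1)$. In each quadrant the exponential has modulus $e^{-8t|\operatorname{Re}z-\xi||\operatorname{Im}z|}$, which is at most $e^{-4t^{3/4}|\operatorname{Im}z|}$ on $\operatorname{supp}\kappa$.

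By Lemma 3.3(b), the terms containing $\kappa\,\bar\partial r_j$ are $O(t^{-3k/4}(1+|z|)^{-2})$ for every $k$. The terms containing $r_j\,\bar\partial\kappa$ are supported in $|\operatorname{Re}z-\xi|\le h$, $h\le|\operatorname{Im}z|\le\eta$. They are $O(h^{-1}e^{-4\sqrt t})$. ∎

### 3.3 The model problem with variable parameters

In the next lemma $(p,\tilde p)$ are independent complex parameters, with $\operatorname{Re}(1-p\tilde p)>0$, and $\nu,\alpha,\beta$ are given by (3.1). In particular $|\operatorname{Im}\nu|<\frac14$. Let $D_c$ denote the parabolic cylinder function, and set
$$Y_\pm(\zeta):=\begin{pmatrix}\varpi_1^{-i\nu}D_{i\nu}(\varpi_1\zeta)&\alpha\,\varpi_2^{1+i\nu}D_{-1-i\nu}(\varpi_2\zeta)\\ \beta\,\varpi_1^{1-i\nu}D_{i\nu-1}(\varpi_1\zeta)&\varpi_2^{i\nu}D_{-i\nu}(\varpi_2\zeta)\end{pmatrix}.$$
Here $(\varpi_1,\varpi_2)=(e^{-3\pi i/4},e^{-\pi i/4})$ for $Y_+$ and $(e^{\pi i/4},e^{3\pi i/4})$ for $Y_-$.

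**Lemma 3.4.** *The matrices $Y_\pm$ are unimodular and holomorphic in $(\zeta,p,\tilde p)$, and*
$$Y_+=Y_-\begin{pmatrix}1-p\tilde p&p\\-\tilde p&1\end{pmatrix}.\tag{3.4}$$
*Fix a small $\vartheta>0$. As $\zeta\to\infty$, locally uniformly in the parameters,*
$$Y\,e^{i\zeta^2\sigma_3/4}\zeta^{-i\nu\sigma_3}\sim I+\sum_{k\ge1}P_k\zeta^{-k}\tag{3.5}$$
*holds for each of the following choices of $Y$ and sector:*

- *$Y=Y_\pm$, for $\vartheta\le\pm\arg\zeta\le\pi-\vartheta$;*
- *$Y=Y_+(I+\tilde p\sigma_-)=Y_-(I+p\sigma_+)$, for $|\arg\zeta|\le\frac\pi2-\vartheta$;*
- *$Y=Y_+(I-pe^{2\pi\nu}\sigma_+)$, for $\frac\pi2+\vartheta\le\arg\zeta\le\pi$;*
- *$Y=Y_-(I-\tilde pe^{2\pi\nu}\sigma_-)$, for $-\pi\le\arg\zeta\le-\frac\pi2-\vartheta$.*

*Moreover, $Y_\pm e^{i\zeta^2\sigma_3/4}$ and its derivatives in $p,\tilde p$ are $O(1+|\zeta|)$ on $\overline{\mathbb C^\pm}$, locally uniformly in the parameters.*

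*Proof.* The following classical facts are used [29]:

- the recurrences $D_c'+\frac w2D_c=cD_{c-1}$ and $D_c'-\frac w2D_c=-D_{c+1}$;
- the Wronskian of $D_c(w)$ and $D_c(-w)$ equals $\sqrt{2\pi}/\Gamma(-c)$;
- on closed subsectors of $|\arg w|<3\pi/4$, locally uniformly in $c$,
$$D_c(w)\sim w^ce^{-w^2/4}\sum_{k\ge0}\frac{(-1)^k(-c)_{2k}}{k!\,(2w^2)^k}.$$

By the recurrences and $\alpha\beta=\nu$, both $Y_\pm$ solve
$$Y'=\big(-\tfrac i2\zeta\sigma_3+i\alpha\sigma_+-i\beta\sigma_-\big)Y .$$
The asymptotic series gives the first case of (3.5), and hence $\det Y_\pm=1$. Thus $V:=Y_-^{-1}Y_+$ is constant and unimodular.

Denote columns by superscripts. Letting $\zeta\to+\infty$ gives $V_{22}=\det(Y_-^{(1)},Y_+^{(2)})=1$. The Wronskian formula gives
$$V_{12}=\frac{\sqrt{2\pi}\,e^{-i\pi/4-\pi\nu/2}}{\Gamma(1+i\nu)}\,\alpha=p,\qquad V_{21}=-\frac{\sqrt{2\pi}\,e^{i\pi/4-\pi\nu/2}}{\Gamma(1-i\nu)}\,\beta=-\tilde p .$$
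This proves (3.4).

By (3.4), the remaining three choices of $Y$ are
$$(Y_-^{(1)},Y_+^{(2)}),\qquad(Y_+^{(1)},e^{2\pi\nu}Y_-^{(2)}),\qquad(e^{2\pi\nu}Y_+^{(1)},Y_-^{(2)}).$$
The series for $D_c$ applies to each column in the stated sector. In the last two cases, $\arg\zeta$ is shifted by $\mp2\pi$ in the column carrying $e^{2\pi\nu}$, and this shift cancels that factor.

Near the real axis, the triangular factors conjugated by $e^{-i\zeta^2\sigma_3/4}$ are bounded in their respective half-planes. The final bound therefore follows from (3.5), and its parameter derivatives from Cauchy's inequalities. ∎

Fix $n\ge1$, and put
$$R:=I+\sum_{k=1}^n\varepsilon^kR_k,\qquad H:=I+\sum_{k=1}^n\varepsilon^kH_k .$$
By Proposition 3.1, $R=I+O(h)$ for $|z-\xi|\ge2h$, and $H=I+O(\varepsilon L)$ on $\mathcal B$. For $|z-\xi|\le3h$ and $\pm\operatorname{Im}z>0$, set
$$M^{\rm loc}(z):=\omega(z)^{\sigma_3}\,Y_\pm\big(\zeta;p(z),\tilde p(z)\big)\,e^{i\theta\sigma_3}.$$
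Define
$$U_{\rm in}:=M\,(HNM^{\rm loc})^{-1}\quad(|z-\xi|\le3h),\qquad U_{\rm out}:=\widehat MN^{-1}R^{-1}\quad(|z-\xi|\ge2h).$$

**Proposition 3.3.** *The matrix $U_{\rm in}$ is Lipschitz, and $U_{\rm in}^{-1}\bar\partial U_{\rm in}=O(t^{-\infty})$. On the annulus $2h\le|z-\xi|\le3h$,*
$$E:=U_{\rm in}^{-1}U_{\rm out}=I+O(h^{n+1}).$$

*Proof.* By (3.4) and Proposition 2.1(iii), $M^{\rm loc}$ and $M$ have the same jump on $\mathbb R$. So $U_{\rm in}$ is continuous and piecewise smooth.

With $G:=HNM^{\rm loc}$ one has $U_{\rm in}^{-1}\bar\partial U_{\rm in}=-(\bar\partial G)G^{-1}$. The derivative $\bar\partial$ acts only on $H,\omega,p,\tilde p$, and on $|\operatorname{Im}z|\le3h$ each of the resulting factors is $O(t^{-\infty})$. By Lemma 3.4 the other factors are $O(h^{-1})$. This proves the first claim.

By (3.2), $e^{i\theta\sigma_3}\delta^{-\sigma_3}=e^{i\zeta^2\sigma_3/4}\zeta^{-i\nu\sigma_3}\omega^{-\sigma_3}$. Therefore
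$$M^{\rm loc}T\delta^{-\sigma_3}=\omega^{\sigma_3}\,Y_\pm(I+\kappa\Upsilon)\,e^{i\zeta^2\sigma_3/4}\zeta^{-i\nu\sigma_3}\,\omega^{-\sigma_3}.$$
On the annulus $|\zeta|$ is of order $h^{-1}$, and $\omega^{\pm1},\delta^{\pm1}$ are bounded. There are two cases.

*Case $|\operatorname{Re}z-\xi|\le h$.* Here $|\operatorname{Im}z|\ge h$, so $T-I=O(e^{-4\sqrt t})$. The first case of (3.5) applies.

*Case $|\operatorname{Re}z-\xi|\ge h$.* Here $\kappa=1$. On $\mathbb R$, (3.3) gives
$$-r_1=\tilde p,\qquad-r_3=p,\qquad a^2r_2=-pe^{2\pi\nu},\qquad(a^*)^2r_4=-\tilde pe^{2\pi\nu}.$$
Both sides of each identity are almost analytic with bounded derivatives, so they differ by $O(t^{-\infty})$ on the annulus. The exponentials multiplying these differences have modulus at most $1$. The other three cases of (3.5) apply.

In both cases,
$$NM^{\rm loc}T\delta^{-\sigma_3}N^{-1}=I+\sum_{k=1}^n\frac{\varepsilon^kK_k}{(z-\xi)^k}+O(h^{n+1}).$$
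Multiply on the left by $H$. By (2.6), the terms of order $\varepsilon^k$, $k\le n$, add up to $R$. The remaining terms are $O(h^{n+1})$, because $\varepsilon^jH_j=O(h^j)$. The product is $ER$, which proves the second claim. ∎

### 3.4 The global estimate

Let $\chi_h$ be smooth with values in $[0,1]$. Let it equal $1$ for $|z-\xi|\le2h$ and $0$ for $|z-\xi|\ge3h$, with $\nabla\chi_h=O(h^{-1})$. Put
$$U:=\chi_hU_{\rm in}+(1-\chi_h)U_{\rm out}.$$

**Lemma 3.5.** *One has $U=I+O(h^n)$ on $\mathbb C$. The limit $\lim_{z\to i\infty}z(U-I)$ exists and is $O(h^n)$.*

*Proof.* The matrix $U$ is locally Lipschitz and satisfies $\bar\partial U=UW$. Off the annulus, $W$ is $W_{\rm in}:=U_{\rm in}^{-1}\bar\partial U_{\rm in}$ or $W_{\rm out}:=U_{\rm out}^{-1}\bar\partial U_{\rm out}$. On the annulus,
$$W=\big(\chi_hI+(1-\chi_h)E\big)^{-1}\big(\chi_hW_{\rm in}+(1-\chi_h)EW_{\rm out}+(\bar\partial\chi_h)(I-E)\big).$$
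By Propositions 3.2 and 3.3, $\|W\|_{L^1}+\|W\|_{L^\infty}=O(h^n)$, and $W$ is supported in a fixed horizontal strip.

For fixed $(x,t)$, $U$ is bounded and tends to $I$ as $z\to i\infty$. Liouville's theorem therefore gives
$$U(z)=I+\frac1\pi\iint_{\mathbb C}\frac{U(z')W(z')}{z-z'}\,dA(z').$$
The integral operator has norm $O(h^n)$ on $L^\infty$, which proves the first claim. By dominated convergence, the limit equals $\pi^{-1}\iint UW\,dA=O(h^n)$. ∎

*Proof of (2.8).* For large $z\in i\mathbb R_{>0}$ one has $T=I$, so $M=URN\delta^{\sigma_3}$. Proposition 2.1(iii) and Lemma 3.5 give
$$Q=Q_{\rm sol}+2i\sum_{k=1}^n\varepsilon^k(R_{k,1})_{12}+O(t^{-n/4}).$$
Use this with $2n+2$ in place of $n$. Since $R_{k,1}=O(L^{k-1})$, the terms with $k>n$ are absorbed in the remainder of (2.8). ∎

## 4. Explicit Representation of the Coefficients $A_k$

In this section $\Lambda=\emptyset$, so $N=I$, and Theorem 2.2 is proved.

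**Lemma 4.1.** *For even $k$, the matrices $R_k$ and $H_k$ are diagonal, and for odd $k$ they are off-diagonal. The Laurent coefficients at $y=\xi$ of $e^{-i\tau\sigma_3/2}R_ke^{i\tau\sigma_3/2}$ and $e^{-i\tau\sigma_3/2}H_ke^{i\tau\sigma_3/2}$ are polynomials in $L$, with coefficients smooth in $\xi$.*

*Proof.* The matrices $K_k$ have the stated parity, and (2.6) preserves it. Next,
$$\omega(y)^2=e^{i\tau}\,e^{-i(\nu(y)-\nu(\xi))L}\,8^{-i\nu(y)}\,\delta_0(y)^2 .$$
Conjugation by $e^{i\tau\sigma_3/2}$ does not depend on $y$, so it commutes with the recursion. The Taylor coefficients at $y=\xi$ of the remaining factors, and of their reciprocals, are polynomials in $L$ and smooth in $\xi$. ∎

By Lemma 4.1, only odd $k$ contribute to (2.8). Taking $2n$ terms gives (2.10). The bound $R_{2k+1,1}=O(L^{2k})$ gives $\deg A_k\le2k$. The formula for $A$ follows from (2.7), and $2\xi|A|^2=\alpha\beta=\nu$.

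**Lemma 4.2.** *For bounded $J$, the expansion (2.10) may be differentiated term by term in $x$ and $t$.*

*Proof.* The expansion also holds on a slightly larger interval. Its remainder $e_n$ is therefore $O(t^{-n})$ on the unit square centred at $(x,t)$. All derivatives of $e_n$ are bounded on that square, because this is true of $Q$ and of the partial sums. The interpolation inequality
$$\|e_n\|_{C^j}\le C\,\|e_n\|_{C^0}^{1/2}\,\|e_n\|_{C^{2j}}^{1/2}$$
gives $\|e_n\|_{C^j}=O(t^{-n/2})$. Since $n$ is arbitrary, the claim follows. ∎

*Proof of (2.11).* Write $Q=t^{-1/2}e^{4it\xi^2}w(\xi,t)$. Equation (1.2) becomes
$$i\partial_tw-\frac{2\xi}t|w|^2w+\frac1{t^2}\Big(\frac1{16}\partial_\xi^2w-\frac i4w^2\partial_\xi\bar w+\frac12|w|^4w\Big)=0 .$$
By Lemma 4.2, the series $w\sim e^{-i\nu L}\sum A_kt^{-k}$ may be substituted. At fixed $\xi$, an expansion in the functions $t^{-k}L^j$ is unique. Using $2\xi|A|^2=\nu$, the coefficient of $t^{-k-1}$, $k\ge1$, gives
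$$i(\partial_L-k)A_k-4\xi A\operatorname{Re}(\bar AA_k)+F_k=0 .$$
Equivalently,
$$(k-\partial_L-\mathcal N)A_k=-iF_k,\qquad\mathcal Nf:=4i\xi A\operatorname{Re}(\bar Af).$$
The real-linear map $\mathcal N$ commutes with $\partial_L$ and satisfies $\mathcal N^2=0$. Hence, on polynomials in $L$,
$$(k-\partial_L-\mathcal N)^{-1}=(k-\partial_L)^{-1}+(k-\partial_L)^{-2}\mathcal N .$$
This is (2.11), and Theorem 2.2 is proved. ∎

**Corollary 4.1.** *Put*
$$f_2:=-\frac{(\nu')^2A}{16},\qquad f_1:=-\frac{i\nu'A'}8-\frac{i\nu''A}{16}+\frac{\nu'|A|^2A}4,\qquad f_0:=\frac{A''}{16}-\frac i4A^2\bar A'+\frac12|A|^4A .$$
*Then*
$$\begin{aligned}A_1={}&-i\big\{f_2L^2+(f_1+2f_2)L+f_0+f_1+2f_2\big\}\\&+\frac{i\xi A}4\Big\{\big(\operatorname{Im}(\bar AA')-|A|^4\big)'-(\nu'|A|^2)'(L+2)\Big\}.\end{aligned}$$

*Proof.* Insert $F_1=f_2L^2+f_1L+f_0$ into (2.11). ∎

For $\xi=\lambda_0^2>0$, this agrees with the expressions for $u^+_{1,3,j}$ in terms of $u^+_{1,1,0}$ in [27, Theorem 2.2].

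## 5. Asymptotic Evaluation of the Phase Integral $\Theta$

By Proposition 2.1(iv), the phase is determined by $M(i0)\mathbf e$, where $\mathbf e:=(1,0)^T$. The only difficulty is that $R_k$ has a pole at $\xi$, which may be close to $0$. The next lemma shows that this pole is harmless.

**Lemma 5.1.** *If $0<|\xi|\le\eta$, then $R_k(0)N(0)\mathbf e=H_k(0)N(0)\mathbf e$. Consequently $(R_k(0)N(0))_{11}=O(L^k)$, uniformly for $\xi\in J$.*

*Proof.* Since $\nu(0)=\beta(0)=0$, one has $P_j(0)\mathbf e=0$ for $j\ge1$. Hence $K_j(0)N(0)\mathbf e=0$ and $X_k(0)N(0)\mathbf e=0$, which is the stated identity. The bound follows from Proposition 3.1, applied to $H_k$ if $|\xi|\le\eta$ and to $R_k$ if $|\xi|\ge\eta$. ∎

*Proof of (2.9).* By Lemma 3.5 and Proposition 3.3, $U_{\rm in}$ and $U_{\rm out}$ are both $I+O(h^n)$ wherever they are defined.

Let $|\xi|\ge2h$. The matrix $T(i0)$ is upper unitriangular: for $\xi>0$ this holds by definition, and for $\xi<0$ it holds because $r_1(0)=0$. Therefore
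$$M(i0)\mathbf e=\delta(i0)\,U_{\rm out}(0)R(0)N(0)\mathbf e .$$

Let $|\xi|\le2h$. At $z=0$ one has $\nu=\beta=0$, so $Y_+\mathbf e=e^{-i\zeta^2/4}\mathbf e$. Thus $M^{\rm loc}(i0)\mathbf e=\delta_0(0)\mathbf e=e^{i\Theta_0/2}\mathbf e$, and
$$M(i0)\mathbf e=e^{i\Theta_0/2}\,U_{\rm in}(0)H(0)N(0)\mathbf e .$$

By Lemma 5.1, both cases give (2.9) with remainder $O(t^{-n/4})$. Replacing $n$ by $2n+2$ and absorbing the extra terms completes the proof of Theorem 2.1. ∎

*Proof of Theorem 2.3.* By Lemma 4.1, only even $k$ contribute to (2.9), and their coefficients are polynomials in $L$ of degree at most $k$. Multiplying the series shows that $q$ has an expansion of the form (2.10), uniformly on $J$, with coefficients of degree at most $2k$. It remains to identify these coefficients at each fixed $\xi$.

Equation (1.2) gives
$$\partial_x\Theta=-|Q|^2,\qquad\partial_t\Theta=2\operatorname{Im}(\overline QQ_x)+\tfrac12|Q|^4 .$$
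Along the ray $x=-4\xi t$, with $w$ as in Sec. 4, this becomes
$$\frac{d\Theta}{dt}=\frac1{2t^2}\big(|w|^4-\operatorname{Im}(\bar w\,\partial_\xi w)\big).$$
By Lemma 4.2 the right-hand side is integrable at infinity, so $\Theta$ has a limit along the ray. By (2.9), this limit equals $\Theta_0(\xi)$ modulo $4\pi$. Integrating the expansion of the right-hand side from $t$ to $\infty$ gives
$$\Theta\sim\Theta_0+\sum_{k\ge1}\Theta_kt^{-k}\pmod{4\pi},$$
with $\Theta_k$ as in (2.12). The coefficients of $q=Qe^{-i\Theta}$ are therefore the $B_k$.

Under (1.4), $\xi$ becomes $\hat\xi$ and $t$ becomes $t/2$. The identity
$$2t\hat\xi^2+\frac xs-\frac t{2s^2}=\frac{x^2}{2t}$$
then gives the formula for $u$. ∎

In particular, $B_0=Ae^{-i\Theta_0}$ and $B_1=(A_1-i\Theta_1A)e^{-i\Theta_0}$, where
$$\Theta_1=\tfrac12\big\{\operatorname{Im}(\bar AA')-|A|^4-\nu'|A|^2(L+1)\big\}.$$

## 6. Asymptotics as $t\to-\infty$

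**Proposition 6.1.** *The function $\check Q(x,t):=\overline{Q(-x,-t)}$ solves (1.2). Its scattering data are $\check a=a$, $\check b=b^*$, and $\check b_j=-z/b_j$ modulo $(z-z_j)^{m_j}$. If $\check q$ corresponds to $\check Q$ under (1.3), then*
$$Q(x,t)=\overline{\check Q(-x,-t)},\qquad q(x,t)=a(0)^2\,\overline{\check q(-x,-t)} .$$

*Proof.* The first claim is a direct substitution. The Jost solutions of (2.2) for $\check Q$ are
$$\check\Psi^\pm(x,t,z)=\sigma_3(\Psi^\mp)^*(-x,-t,z)\,\sigma_3 .$$
Together with the symmetry of (2.2), this gives the scattering data. Finally, $\check\Theta(-x,-t)=\|Q\|_{L^2}^2-\Theta(x,t)$, and (2.2) at $z=0$ gives $a(0)=\exp\{-\frac i2\|Q\|_{L^2}^2\}$. ∎

The map $(x,t)\mapsto(-x,-t)$ preserves $\xi$, and $\check Q$ has the same eigenvalues and spectral singularities as $Q$. Theorems 2.1–2.3, applied to $\check Q$, therefore give the expansions of $Q$, $q$ and $u$ to all orders as $t\to-\infty$, on the same intervals $J$.

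## References

[1] M. J. Ablowitz, D. J. Kaup, A. C. Newell, H. Segur, The inverse scattering transform – Fourier analysis for nonlinear problems, *Stud. Appl. Math.* 53 (1974), 249–315.

[2] H. Bahouri, T. M. Leslie, G. Perelman, $H^s$ bounds for the derivative nonlinear Schrödinger equation, arXiv:2107.12297.

[3] H. Bahouri, G. Perelman, Global well-posedness for the derivative nonlinear Schrödinger equation, *Invent. Math.* 229 (2022), 639–688.

[4] R. Beals, R. R. Coifman, Scattering and inverse scattering for first order systems, *Comm. Pure Appl. Math.* 37 (1984), 39–90.

[5] R. Beals, R. R. Coifman, The D-bar approach to inverse scattering and nonlinear evolutions, *Physica D* 18 (1986), 242–249.

[6] D. Bilman, P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schrödinger equation, *Comm. Pure Appl. Math.* 72 (2019), 1722–1805.

[7] M. Borghese, R. Jenkins, K. D. T.-R. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schrödinger equation, *Ann. Inst. H. Poincaré C* 35 (2018), 887–920.

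[8] P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, *Ann. of Math.* 137 (1993), 295–368.

[9] P. Deift, X. Zhou, Long-time asymptotics for integrable systems. Higher order theory, *Comm. Math. Phys.* 165 (1994), 175–191.

[10] M. Dieng, K. D. T.-R. McLaughlin, Long-time asymptotics for the NLS equation via dbar methods, arXiv:0805.2807.

[11] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

[12] J. B. Garnett, *Bounded Analytic Functions*, Academic Press, 1981.

[13] N. Hayashi, T. Ozawa, On the derivative nonlinear Schrödinger equation, *Physica D* 55 (1992), 14–36.

[14] A. R. Its, Asymptotics of solutions of the nonlinear Schrödinger equation and isomonodromic deformations of systems of linear differential equations, *Soviet Math. Dokl.* 24 (1981), 452–456.

[15] J. Jendrej, T. Salvi, High-order long-time asymptotics for small solutions to the one-dimensional nonlinear Schrödinger equation, arXiv:2602.19374.

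[16] R. Jenkins, J. Liu, P. Perry, C. Sulem, Soliton resolution for the derivative nonlinear Schrödinger equation, *Comm. Math. Phys.* 363 (2018), 1003–1049.

[17] R. Jenkins, J. Liu, P. Perry, C. Sulem, Global existence for the derivative nonlinear Schrödinger equation with arbitrary spectral singularities, *Anal. PDE* 13 (2020), 1539–1578.

[18] S. Kamvissis, Long time behavior for the focusing nonlinear Schroedinger equation with real spectral singularities, *Comm. Math. Phys.* 180 (1996), 325–341.

[19] D. J. Kaup, A. C. Newell, An exact solution for a derivative nonlinear Schrödinger equation, *J. Math. Phys.* 19 (1978), 798–801.

[20] A. V. Kitaev, A. H. Vartanian, Leading-order temporal asymptotics of the modified nonlinear Schrödinger equation: solitonless sector, *Inverse Problems* 13 (1997), 1311–1339.

[21] A. V. Kitaev, A. H. Vartanian, Asymptotics of solutions to the modified nonlinear Schrödinger equation: solitons on a nonvanishing continuous background, *SIAM J. Math. Anal.* 30 (1999), 787–832.

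[22] A. B. J. Kuijlaars, K. T.-R. McLaughlin, W. Van Assche, M. Vanlessen, The Riemann–Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, *Adv. Math.* 188 (2004), 337–398.

[23] J. Liu, P. Perry, C. Sulem, Long-time behavior of solutions to the derivative nonlinear Schrödinger equation for soliton-free initial data, *Ann. Inst. H. Poincaré C* 35 (2018), 217–265.

[24] J. Liu, C. Yang, Higher order asymptotics for the nonlinear Schrödinger equation, arXiv:2412.08943.

[25] K. T.-R. McLaughlin, P. D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, *Int. Math. Res. Pap.* (2006), Art. ID 48673.

[26] H. Segur, M. J. Ablowitz, Asymptotic solutions and conservation laws for the nonlinear Schrödinger equation I, *J. Math. Phys.* 17 (1976), 710–713.

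[27] A. H. Vartanian, Higher order asymptotics of the modified non-linear Schrödinger equation, arXiv:solv-int/9804013 (the version quoted here); *Comm. Partial Differential Equations* 25 (2000), 1043–1098.

[28] Z. Wang, M. Chen, E. Fan, Long time asymptotics for the focusing nonlinear Schrödinger equation in the solitonic region with the presence of high-order discrete spectrum, arXiv:2104.07301.

[29] *NIST Digital Library of Mathematical Functions*, Ch. 12, Parabolic Cylinder Functions.

[30] X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, *Comm. Pure Appl. Math.* 42 (1989), 895–938.
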